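# Minimax adaptive discretization for bandits with knapsacks

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study bandits with knapsacks when arms and contexts lie in metric spaces and the mean outcomes are Lipschitz. Badanidiyuru, Kleinberg and Slivkins asked whether adaptive discretization, as in the zooming algorithm, extends to their model. We show that it does, for budgets proportional to the horizon $T$, any number of resources, and without any non-degeneracy condition. A single strategy has regret $\widetilde O(T^{(z+1)/(z+2)})$, where $z$ is the zooming dimension of the reward penalized by optimal resource prices. This dimension can overstate the difficulty. Without contexts, we introduce a complexity built from all nearly optimal prices. Up to a factor $\log^2T$ and an additive $\sqrt T$, it gives the smallest regret that can be certified on each regular instance. With contexts and a margin assumption, we obtain the minimax regret up to a logarithm.

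## 1. Introduction

Let $\mathcal X$ be a space of contexts and $\mathcal A$ a space of arms. In each of $T$ rounds a learner sees a context, plays an arm, earns a reward and consumes some amount of $m$ limited resources. This is the (contextual) *bandits with knapsacks* model of Badanidiyuru, Kleinberg and Slivkins (2018).

When $\mathcal A$ is infinite, the usual approach is to fix a grid of arms in advance. Without budgets this is known to be wasteful: the zooming algorithm of Kleinberg, Slivkins and Upfal (2008) refines the grid only near good arms and can be polynomially better. Badanidiyuru et al. (2018, Section 1.4) list the extension of this technique to their model as an open question. The present work answers it for Lipschitz outcomes and budgets proportional to $T$.

### 1.1. Problem statement

The spaces $\mathcal X$ and $\mathcal A$ are compact metric spaces of diameter at most one, and $\rho$ is the maximum metric on $\mathcal X\times\mathcal A$. A null arm $\perp$ yields no reward and consumes nothing. We write $\bar{\mathcal A}=\mathcal A\cup\{\perp\}$.

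The contexts $X_t$ are i.i.d. with an unknown law $P$. Playing $A_t$ reveals a reward $Y_t\in[0,1]$ and a consumption $Z_t\in[0,1]^m$. Given the past, their law depends only on $(X_t,A_t)$, and their means are $f(X_t,A_t)$ and $c(X_t,A_t)$. An *instance* $I$ specifies $P$ and these laws. The following is assumed throughout.

**Assumption 1.1 (Lipschitz outcomes).** The functions $f,c_1,\dots,c_m$ are $1$-Lipschitz on $\mathcal X\times\mathcal A$.

Each resource has budget $B=bT$, where $b\in(0,1]$ and $T\ge2$. A strategy is *admissible* if $\sum_tZ_{t,j}\le B$ almost surely for every $j$. We denote by $\mathrm{OPT}(I)$ the supremum of the expected total reward over admissible strategies that know $I$.

For prices $\lambda\in\mathbb R_+^m$, define the penalized reward, its gap and the dual function by
$$
\begin{gathered}
\ell_\lambda(x,a)=f(x,a)-\langle\lambda,c(x,a)-b\mathbf 1\rangle,\qquad
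\Delta_\lambda(x,a)=\max_{a'\in\bar{\mathcal A}}\ell_\lambda(x,a')-\ell_\lambda(x,a),\\
D(\lambda)=\mathbb E\max_{a\in\bar{\mathcal A}}\ell_\lambda(X,a).
\end{gathered}
$$
The null arm gives $D(\lambda)\ge b\|\lambda\|_1$, and $D(0)\le1$. Hence $V=\min_{\lambda\ge0}D(\lambda)$ is attained and lies in $[0,1]$. A minimizer $\lambda^*$ is called an *optimal price*. We set
$$
\kappa=3/b,\qquad \Lambda=\{\lambda\ge0:\|\lambda\|_1\le2/b\},\qquad \Theta=\kappa\sqrt{mT}.
$$
The set $\Lambda$ contains every $\lambda\ge0$ with $D(\lambda)\le2$. For $\lambda\in\Lambda$, the function $\ell_\lambda$ is bounded by $\kappa$ and is $\kappa$-Lipschitz on $\mathcal X\times\mathcal A$.

**Proposition 1.2 (Weak duality).** *Every admissible strategy satisfies*
$$
TV-\mathbb E\sum_tY_t\ \ge\ \mathbb E\sum_t\Delta_{\lambda^*}(X_t,A_t).
$$
*In particular, $\mathrm{OPT}(I)\le TV$.*

### 1.2. Discretization strategies

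Two kinds of strategies are relevant.

- *Fixed grid.* A finite-arm algorithm is run on a net chosen in advance. For $\mathcal A=[0,1]^d$ without contexts, the best mesh guarantees a regret of $\widetilde O(T^{(d+1)/(d+2)})$.
- *Calibrated zooming.* The learner plays optimistically for $\ell_{\lambda_t}$ and refines its estimates where it plays. The prices $\lambda_t$ are calibrated separately, on the observed consumption.

The difficulty with the second is that the set of good arms depends on the prices. Optimal prices are unknown, need not be unique, and may be impossible to estimate. This raises three questions.

1. Can a strategy pay only for the arms that are nearly optimal at $\lambda^*$?
2. Which quantity measures the difficulty of a given instance?
3. What do budgets cost under a margin assumption on the contexts?

### 1.3. Minimax regret

The realized and expected regrets of a strategy are
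$$
\widehat R=\mathrm{OPT}(I)-\sum_tY_t,\qquad R_T(I)=\mathbb E_I\widehat R .
$$
The minimax regret over a class $\mathcal P$ is $\inf\sup_{I\in\mathcal P}R_T(I)$, where the infimum is over strategies admissible on $\mathcal P$.

On a single instance no lower bound can hold, since a strategy may simply guess that instance. We therefore also ask how small a regret can be *guaranteed from the data*.

**Definition 1.3 (Certificate).** A certificate is a number $\xi\ge0$ announced by the strategy after round $T$. It is *valid* at $I$ if $\mathbb P_I(\widehat R>\xi)\le1/10$.

### 1.4. Related works

Our starting point is the study of confidence set classification by Chzhen, Denis and Hebiri (2019). There, the oracle under an average size constraint minimizes a penalized risk whose threshold is unknown. They estimate the regression function and then calibrate the threshold on separate data, so that the constraint is met however poor the estimate is. The regression error is paid only near the threshold, and the calibration adds a parametric term.

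We transfer this separation to bandits. Prices replace the threshold, and observed consumption replaces the unlabeled sample. Their control of the threshold uses monotonicity in one dimension, which is unavailable with several resources, so we need a different argument. Their lower bound with two marginal distributions is the model for Appendix C.2.

For $K$ arms and fixed $b$, the worst-case regret with knapsacks is $\widetilde O(\sqrt{KT})$ (Badanidiyuru et al., 2018; Agrawal and Devanur, 2014). Sankararaman and Slivkins (2021) use the Lagrangian gap $\Delta_{\lambda^*}$ to obtain logarithmic regret with finitely many arms, one resource and a single optimal arm. They also prove $\sqrt T$ lower bounds outside this case. Their reduction for large structured sets of arms gives worst-case bounds. Li, Sun and Ye (2021) obtain logarithmic regret under non-degeneracy.

For $\gamma$-Hölder dependence on a $d$-dimensional context, Han et al. (2023) give $\widetilde O(T^{1-\gamma/(2\gamma+d)})$, which does not improve with the margin. Gaucher (2020) uses a margin assumption in a problem where each arm can be pulled once at unit cost. We know of no earlier zooming bound for bandits with knapsacks.

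Without budgets, adaptive discretization is well developed (Kleinberg et al., 2008; Bubeck et al., 2011; Slivkins, 2014; Podimata and Slivkins, 2021; Potfer and Perchet, 2026). So is the role of the margin (Rigollet and Zeevi, 2010; Perchet and Rigollet, 2013).

Several of our tools are borrowed. Running online learning on the prices is standard (Agrawal and Devanur, 2016; Immorlica et al., 2022; Chzhen et al., 2023). Our analysis uses self-bounding, as in Zimmert and Seldin (2021), and clipping of confidence widths, as in Simchowitz and Jamieson (2019). Measuring instance-wise difficulty through certificates comes from Lipschitz optimization (Bachoc, Cesari and Gerchinovitz, 2021).

### 1.5. Main contributions

- We prove a zooming bound for contextual bandits with knapsacks on arbitrary compact metric spaces. It holds for all price vectors at once (Theorem 4.1).
- Without contexts, we define a complexity $\Psi_T$ and prove matching instance-wise bounds (Theorems 3.1 and 4.2). It can be polynomially smaller than the zooming bound at the unique optimal price (Proposition 3.2).
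- We determine the minimax regret under a margin assumption up to a logarithm (Theorems 3.3 and 4.3).

One strategy attains all the upper bounds. It needs only $T$, $b$, $m$ and the metric.

### 1.6. Organization of the paper

Section 2 defines the complexities and classes of instances. Sections 3 and 4 state the lower and upper bounds, and Section 4 also describes the strategy. Sections 5 and 6 discuss the results. The proofs are in the appendices.

## 2. Classes of instances

Let $\mathcal N(S,r)$ be the largest number of points of $S$ at pairwise distances greater than $r$. The closed balls of radius $r$ around such a family cover $S$. A number is *dyadic* if it belongs to $\{1,\frac12,\frac14,\dots\}$. A space is *doubling* if every ball can be covered by $M_0$ balls of half its radius. Constants $C$ may change from line to line and never depend on $T$.

We begin with instances without contexts, for which $\mathcal X$ is a single point that we omit.

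**Definition 2.1 (Effective gap).** For $\varepsilon\in(0,1]$ and $a\in\mathcal A$, let
$$
\Lambda_\varepsilon=\{\lambda\ge0:D(\lambda)\le V+\varepsilon\},\qquad
g_\varepsilon(a)=\max_{\lambda\in\Lambda_\varepsilon}\big(V+\varepsilon-\ell_\lambda(a)\big).
$$

An arm thus has a large effective gap as soon as *some* nearly optimal price rules it out. If nothing is consumed, $g_\varepsilon(a)$ is the usual gap plus $\varepsilon$.

**Lemma 2.2.** *The following properties hold.*

1. *We have $g_\varepsilon\ge\varepsilon$, and $g_\varepsilon$ is non-decreasing in $\varepsilon$.*
2. *There is one $\bar\lambda\in\Lambda_\varepsilon$ such that $V+\varepsilon-\ell_{\bar\lambda}(a)\ge g_\varepsilon(a)/(m+1)$ for all $a\in\mathcal A$.*
3. *Replace $f$ by $f'\ge f$, with $f'(a)\ge f(a)+g_\varepsilon(a)$ for some $a$. The new value satisfies $V'\ge V+\varepsilon$.*

**Definition 2.3 (Complexity).** Let $N_\varepsilon(r)=\mathcal N(\{a\in\mathcal A:g_\varepsilon(a)\le r\},8r)$ and
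$$
H(\varepsilon)=\max_{r\le1/8,\ r\text{ dyadic}}\frac{N_\varepsilon(r)}r,\qquad
\Psi_T(I)=\inf_{0<\varepsilon\le1}\{\varepsilon T+H(\varepsilon)\}.
$$

By Lemma 2.2, only scales $r\ge\varepsilon$ contribute, and $H$ is non-increasing.

The lower bound needs room to perturb the rewards.

**Definition 2.4 (Regular instance).** An instance without contexts is *regular* if, on $\mathcal A$, the function $f$ is $\frac12$-Lipschitz with values in $[\frac14,\frac34]$, and each reward is Bernoulli and independent of the consumption. We denote by $\mathcal B(I)$ the family of instances obtained by replacing $f$ with
$$
f+\big(r-\rho(\cdot,a)/2\big)_+,\qquad a\in\mathcal A,\quad 0\le r\le\tfrac18,
$$
and keeping the law of the consumption. This family contains $I$.

For the margin classes, take $K\ge2$ arms at mutual distance one, and $\mathcal X=[0,1]^d$ with the metric $\|x-x'\|_\infty^\gamma$, where $\gamma\in(0,1]$. Let $\delta(x)$ be the difference between the two largest values of $\ell_{\lambda^*}(x,\cdot)$ on $\bar{\mathcal A}$, counted with multiplicity. Let $E(u)=\{x\in\operatorname{supp}P:\delta(x)\le u\}$.

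**Definition 2.5 (Margin class).** Fix $\alpha>0$, $z\in[0,d/\gamma]$ and $C_1\ge1$. An instance belongs to $\mathcal P(\alpha,z)$ if, for some optimal price and all $u\in(0,1]$,
$$
P(E(u))\le C_1u^\alpha,\qquad \mathcal N(E(u),u)\le C_1u^{-z}.
$$

The margin is required at one price only, and no lower bound on $P(E(u))$ is imposed. For $z=d/\gamma$ and $C_1$ large, the second condition always holds.

## 3. Lower bounds

### 3.1. Difficulty of a given instance

**Theorem 3.1 (Instance-wise lower bound).** *There are $c_0,C_0>0$, depending only on $m$ and $b$, with the following property. Let $I$ be regular with $\Psi_T(I)\ge C_0\sqrt T$, and consider any strategy admissible on $\mathcal B(I)$.*

1. *Every certificate that is valid on $\mathcal B(I)$ satisfies $\mathbb E_I\,\xi\ge c_0\Psi_T(I)$.*
2. *We have $\sup_{I'\in\mathcal B(I)}R_T(I')\ge c_0\Psi_T(I)$.*

All instances in $\mathcal B(I)$ have the same consumption law, so the bound holds even if the learner knows that law.

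It is natural to expect that $\Psi_T$ could be read from the gaps at an optimal price. The next example shows that it cannot.

**Proposition 3.2 (Optimal prices are not enough).** *For $\mathcal A=[0,1]^d$, $m=1$ and $b=\frac12$, there is a regular instance with a unique optimal price such that $\Delta_{\lambda^*}=0$ on half of the cube and*
$$
\Psi_T\asymp T^{\frac{2d+1}{2d+3}}.
$$

The zooming dimension at $\lambda^*$ is $d$ in this example, which suggests the larger rate $T^{(d+1)/(d+2)}$.

### 3.2. Margin classes

**Theorem 3.3 (Minimax lower bound).** *Let $b\le\frac12$, and let $C_1$ be large enough in terms of $\alpha,\gamma,d$. There is $c_0>0$ such that, for all large $T$, the minimax regret over $\mathcal P(\alpha,z)$ is at least*
$$
c_0\Big(T^{\frac{z+1}{z+\alpha+2}}\vee\sqrt T\Big).
$$

The regret is measured against $\mathrm{OPT}$, not against $TV$. The term $\sqrt T$ is therefore a cost of learning and does not come from the relaxation. It persists for every $\alpha$, even when $f$ and $c$ are known.

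### 3.3. Sketch of the proof

For Theorem 3.1, we choose the scale that attains $H(\varepsilon)$ and place disjoint bumps on arms whose effective gap has this scale. By Lemma 2.2(3), each bump raises the value by $\varepsilon$, so the learner must test for it. By Lemma 2.2(2), one price vector charges for all these tests at once.

Theorem 3.3 has two parts. The first keeps the outcomes fixed and changes the law of the contexts, which moves the optimal price. The second keeps the contexts fixed and hides the best arm.

## 4. Upper bounds

The following results concern the strategy and certificate $\xi$ of Section 4.1. We write $L=\log(2(m+1)T)$.

**Theorem 4.1 (Zooming).** *The strategy is admissible and its certificate is valid on every instance. For all $\lambda\in\Lambda$ and $\varepsilon\in(0,1]$,*
$$
R_T\le\mathbb E\,\xi\le T\big(D(\lambda)-V\big)+65\kappa\Bigg(\varepsilon T+L\sum_{r>\varepsilon,\ r\text{ dyadic}}\frac{\mathcal N(\{\Delta_\lambda\le26\kappa r\},r)}{r}+\sqrt{mT}\Bigg),
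$$
*where the sublevel sets are taken in $\mathcal X\times\mathcal A$.*

Suppose that the packing numbers at some optimal price are $O(r^{-z})$. This is the zooming dimension in the sublevel-set form of Bubeck et al. (2011). Taking $\varepsilon=T^{-1/(z+2)}$ gives
$$
R_T=\widetilde O\big(T^{(z+1)/(z+2)}\big).
$$
One can always take $z$ equal to the dimension of the space, so the guarantee of a fixed grid is retained.

**Theorem 4.2 (Instance-wise upper bound).** *If $\mathcal A$ is doubling, then every instance without contexts satisfies*
$$
R_T(I)\le\mathbb E_I\,\xi\le C\big(\Psi_T(I)\log^2T+\sqrt T\big),
$$
*where $C$ depends only on $m$, $b$ and $M_0$.*

Together with Theorem 3.1, this answers the second question. Let $I$ be regular with $\Psi_T(I)\ge C_0\sqrt T$. Among strategies whose certificates are valid everywhere, the smallest possible value of $\mathbb E_I\xi$ lies between $c_0\Psi_T(I)$ and $C\Psi_T(I)\log^2T$.

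**Theorem 4.3 (Margin).** *Uniformly over $\mathcal P(\alpha,z)$,*
$$
R_T\le C\Big(T^{\frac{z+1}{z+\alpha+2}}\log T+\sqrt T\Big).
$$

**Corollary 4.4.** *Assume that $P(E(u))\le C_1u^\alpha$ for $u\le1$, with $0<\alpha\le d/\gamma$. Assume also that $P\{x':\|x'-x\|_\infty\le s\}\ge\mu_0s^d$ for some $\mu_0>0$, all $x\in\operatorname{supp}P$ and all $s\le1$. Then*
$$
R_T\le C\Big(T^{1-\frac{(1+\alpha)\gamma}{2\gamma+d}}\log T+\sqrt T\Big).
$$

The first exponent is that of Perchet and Rigollet (2013) without budgets. After division by $T$, the two terms are, up to logarithms, those found by Chzhen et al. (2019) for supervised confidence sets. Table 1 collects some consequences.

| Instance | Earlier general bound | This work |
|---|---|---|
| $\mathcal A=[0,1]^d$, $\Delta_{\lambda^*}$ grows linearly away from a finite set | $T^{\frac{d+1}{d+2}}$ | $\sqrt T$ |
| Same, with quadratic growth | $T^{\frac{d+1}{d+2}}$ | $T^{\frac{d+2}{d+4}}$ |
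| Proposition 3.2 | $T^{\frac{d+1}{d+2}}$ | $T^{\frac{2d+1}{2d+3}}$ |
| Corollary 4.4 | $T^{1-\frac{\gamma}{2\gamma+d}}$ | $T^{1-\frac{(1+\alpha)\gamma}{2\gamma+d}}\vee\sqrt T$ |

*Table 1. Regret bounds for fixed $m$ and $b$, with logarithms omitted.*

### 4.1. Construction of the strategy

**Cells.** For each level $h\ge0$, put $r_h=2^{-h}$. Fix a maximal family of points of $\mathcal X\times\mathcal A$ at pairwise distances greater than $r_h$. Attaching each pair to its nearest center, with ties broken in a fixed order, gives the *cells* of level $h$. They have diameter at most $2r_h$. The partitions need not be nested.

Each round with a non-null arm is assigned to exactly one cell. A cell of level $h$ is *full* once it has received $n_h=\lceil L/r_h^2\rceil$ rounds.

**Estimates.** At the start of round $t$, let $h=h_t(x,a)$ be the smallest level at which the cell containing $(x,a)$ is not full. Let $(\hat f_t,\hat c_t)(x,a)$ be the average outcome of the rounds assigned to the cell of level $h-1$ containing $(x,a)$, or zero if $h=0$. Put $w_t(x,a)=12\kappa r_h$. For the null arm, $\hat f_t$, $\hat c_t$ and $w_t$ are zero.

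**Rule.** Start from $\lambda_1=0$ and put $\eta=2/(b\sqrt{mT})$. As long as $\sum_{s<t}Z_{s,j}\le B-1$ for every $j$, round $t$ proceeds as follows.

1. Play an arm $A_t\in\bar{\mathcal A}$ that maximizes
$$\hat f_t(X_t,a)-\langle\lambda_t,\hat c_t(X_t,a)\rangle+\tfrac12w_t(X_t,a).$$
This index takes finitely many values.
2. If $A_t\ne\perp$, assign the round to the cell of level $h_t(X_t,A_t)$ containing $(X_t,A_t)$.
3. Let $\lambda_{t+1}$ be the Euclidean projection of $\lambda_t+\eta(Z_t-b\mathbf 1)$ onto $\Lambda$.

Let $\tau\le T$ be the number of such rounds. Afterwards the strategy plays $\perp$, so it is admissible. With $W_t=w_t(X_t,A_t)$, its certificate is
$$
\xi=\sum_{t\le\tau}W_t+60\,\Theta .
$$

### 4.2. Properties of the calibrated strategy

Step 3 uses the observed consumption and never the estimate $\hat c_t$. This is what separates calibration from estimation. The next lemma shows that a confidence width is paid only when it is comparable to, or larger than, the gap at a *fixed* price of our choice. It does not require $\lambda_t$ to converge.

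**Lemma 4.5 (Calibration).** *The certificate is valid, and the following bounds hold.*

1. *For every $\lambda\in\Lambda$,*
$$
R_T\le\mathbb E\,\xi\le T\big(D(\lambda)-V\big)+2\,\mathbb E\sum_{t\le\tau}W_t\mathbf 1\{\Delta_\lambda(X_t,A_t)\le2W_t\}+65\,\Theta .
$$
2. *If $\mathcal A$ is finite and $\ell_{\lambda^*}(x,\cdot)$ has a unique maximizer $a^*(x)$ for $P$-almost every $x$, then*
$$
R_T\le2\,\mathbb E\sum_{t\le\tau}W_t\mathbf 1\{\Delta_{\lambda^*}(X_t,A_t)\le2W_t,\ A_t\ne a^*(X_t)\}+11\,\Theta .
$$

The three theorems follow by counting cells.

## 5. Discussions

### 5.1. Around certificates

The instance-wise characterization concerns certified regret. The uncertified regret at one instance can be smaller than $\Psi_T$, for example when nothing is consumed and all arms are equally good. Potfer and Perchet (2026) study refinements of this kind without budgets. For uncertified regret, Theorem 3.1 says that every strategy loses an amount of order $\Psi_T(I)$ on $I$ or on a one-bump perturbation of it. We do not claim that these perturbations have the same complexity as $I$.

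### 5.2. Around the square-root term

By Theorem 3.3, the term $\sqrt T$ is necessary over $\mathcal P(\alpha,z)$. Our construction uses rare contexts, which the mass condition of Corollary 4.4 excludes. We do not know whether $\sqrt T$ is necessary under that condition. Nor do our bounds distinguish between instances whose regret is below $\sqrt T$.

### 5.3. Around small budgets and the Lipschitz assumption

Theorem 4.1 holds for every $b$, but we do not claim that its dependence on $b$ or $m$ is optimal. The regime $B\ll T$ remains open. Assumption 1.1 covers pricing of several products with Lipschitz demand, but not with discontinuous demand.

## 6. Conclusion

Adaptive discretization extends to bandits with knapsacks once the prices are calibrated separately from the estimation of the outcomes. The learner then pays a zooming bound for the penalized reward, plus a term of order $\sqrt T$. Without contexts, the relevant gaps are those at the centroid of the nearly optimal prices, and they give the certified regret of each regular instance. An instance-wise theory with contexts is a natural next step.

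## References

Agrawal, S. and Devanur, N. R. (2014). Bandits with concave rewards and convex knapsacks. *EC*.

Agrawal, S. and Devanur, N. R. (2016). Linear contextual bandits with knapsacks. *NeurIPS*.

Bachoc, F., Cesari, T. and Gerchinovitz, S. (2021). Instance-dependent bounds for zeroth-order Lipschitz optimization with error certificates. *NeurIPS*.

Badanidiyuru, A., Kleinberg, R. and Slivkins, A. (2018). Bandits with knapsacks. *J. ACM* 65. Section numbers refer to arXiv:1305.2545.

Bonnesen, T. and Fenchel, W. (1934). *Theorie der konvexen Körper*. Springer.

Bubeck, S., Munos, R., Stoltz, G. and Szepesvári, C. (2011). X-armed bandits. *JMLR* 12.

Chzhen, E., Denis, C. and Hebiri, M. (2019). Minimax semi-supervised confidence sets for multi-class classification. arXiv:1904.12527.

Chzhen, E., Giraud, C., Li, Z. and Stoltz, G. (2023). Small total-cost constraints in contextual bandits with knapsacks, with application to fairness. *NeurIPS*.

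Gaucher, S. (2020). Finite continuum-armed bandits. *NeurIPS*.

Han, Y., Zeng, J., Wang, Y., Xiang, Y. and Zhang, J. (2023). Optimal contextual bandits with knapsacks under realizability via regression oracles. *AISTATS*.

Immorlica, N., Sankararaman, K. A., Schapire, R. and Slivkins, A. (2022). Adversarial bandits with knapsacks. *J. ACM* 69.

Kleinberg, R., Slivkins, A. and Upfal, E. (2008). Multi-armed bandits in metric spaces. *STOC*.

Lattimore, T. and Szepesvári, C. (2020). *Bandit Algorithms*. Cambridge University Press.

Li, X., Sun, C. and Ye, Y. (2021). The symmetry between arms and knapsacks: a primal-dual approach for bandits with knapsacks. *ICML*.

Perchet, V. and Rigollet, P. (2013). The multi-armed bandit problem with covariates. *Ann. Statist.* 41.

Podimata, C. and Slivkins, A. (2021). Adaptive discretization for adversarial Lipschitz bandits. *COLT*.

Potfer, M. and Perchet, V. (2026). Instance-dependent stochastic Lipschitz bandit. arXiv:2605.29748.

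Rigollet, P. and Zeevi, A. (2010). Nonparametric bandits with covariates. *COLT*.

Sankararaman, K. A. and Slivkins, A. (2021). Bandits with knapsacks beyond the worst case. *NeurIPS*.

Simchowitz, M. and Jamieson, K. (2019). Non-asymptotic gap-dependent regret bounds for tabular MDPs. *NeurIPS*.

Slivkins, A. (2014). Contextual bandits with similarity information. *JMLR* 15.

Zimmert, J. and Seldin, Y. (2021). Tsallis-INF: an optimal algorithm for stochastic and adversarial bandits. *JMLR* 22.

Zinkevich, M. (2003). Online convex programming and generalized infinitesimal gradient ascent. *ICML*.

## Appendix A. Technical results

We use three groups of classical facts.

- **Centroids** (Minkowski–Radon; see Bonnesen and Fenchel, 1934). If $S\subset\mathbb R^m$ is a convex body with centroid $\bar\lambda$, then $\bar\lambda+(\bar\lambda-\lambda)/m\in S$ for every $\lambda\in S$.
- **Projected gradient** (Zinkevich, 2003). Along every trajectory and for every $\mu\in\Lambda$, the prices of Section 4.1 satisfy
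$$
\sum_{t\le\tau}\langle\mu-\lambda_t,Z_t-b\mathbf 1\rangle\le\frac{\|\mu\|_2^2}{2\eta}+\frac{\eta mT}2\le\frac23\Theta. \tag{A.1}
$$
- **Information inequalities** (Lattimore and Szepesvári, 2020, Chapters 14–15). The Kullback–Leibler divergence between the laws of a history under two instances is the expected sum of the one-round divergences. For any event $F$,
$$
|\mathbb P(F)-\mathbb Q(F)|\le\sqrt{\mathrm{KL}/2},\qquad \mathbb P(F)+\mathbb Q(F^c)\ge\tfrac12e^{-\mathrm{KL}}.
$$
For Bernoulli laws, $\mathrm{KL}(p,q)\le(p-q)^2/(q(1-q))$.

*Proof of Proposition 1.2.* Admissibility gives $\mathbb E\sum_t\langle\lambda^*,Z_t-b\mathbf 1\rangle\le0$. Hence
$$
\mathbb E\sum_tY_t\le\mathbb E\sum_t\ell_{\lambda^*}(X_t,A_t)=TV-\mathbb E\sum_t\Delta_{\lambda^*}(X_t,A_t).\qquad\square
$$

*Proof of Lemma 2.2.* For (1), take $\lambda=\lambda^*$ in the definition, and note that $\Lambda_\varepsilon$ grows with $\varepsilon$.

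For (2), the set $\Lambda_\varepsilon$ is compact and convex. It contains a neighborhood of $\lambda^*$ in the orthant, so it has non-empty interior. Let $\bar\lambda$ be its centroid. The function $s(\lambda)=V+\varepsilon-\ell_\lambda(a)$ is affine and non-negative on $\Lambda_\varepsilon$. Evaluating it at $\bar\lambda+(\bar\lambda-\lambda)/m$ gives $(m+1)s(\bar\lambda)\ge s(\lambda)$ for every $\lambda\in\Lambda_\varepsilon$.

For (3), let $D'$ be the new dual function. Outside $\Lambda_\varepsilon$ we have $D'\ge D>V+\varepsilon$. On $\Lambda_\varepsilon$ we have $D'(\lambda)\ge\ell_\lambda(a)+g_\varepsilon(a)\ge V+\varepsilon$. $\square$

**Lemma A.1.** *Every instance without contexts satisfies $\mathrm{OPT}\ge TV-\Theta$. Moreover, for every admissible strategy there is a random variable $\Xi\ge0$ with $\mathbb E\,\Xi\le\Theta$ such that, almost surely,*
$$
\sum_tY_t\le\sum_t\ell_\lambda(A_t)+\Xi\qquad\text{for all }\lambda\in\Lambda .
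$$

*Proof.* Apply the minimax theorem on the convex hull of the compact set $\{(f(a),c(a)):a\in\bar{\mathcal A}\}$. This gives a law $\nu$ on $\bar{\mathcal A}$ with $\int f\,d\nu=V$ and $\int c\,d\nu\le b\mathbf 1$.

Draw arms from $\nu$ as long as every cumulated consumption is at most $B-1$, and let $\tau\le T$ be the number of draws. By Wald's identity the expected reward is $V\,\mathbb E\tau$. Let $M^*$ be the largest Euclidean norm of the centered partial sums of the consumption. Then $b(T-\tau)\le1+M^*$, and Doob's inequality gives $\mathbb EM^*\le\sqrt{mT}$. The first claim follows.

For the second, use $\langle\lambda,\sum_tZ_t-B\mathbf 1\rangle\le0$ and take
$$
\Xi=\Big|\sum_t\big(Y_t-f(A_t)\big)\Big|+\frac2b\Big\|\sum_t\big(Z_t-c(A_t)\big)\Big\|_2 .
$$
Both sums are martingales, so $\mathbb E\,\Xi\le\sqrt T/2+\sqrt{mT}/b\le\Theta$. $\square$

## Appendix B. Upper bounds

Let $\mathcal F_t$ be the history up to the end of round $t$. Note that $\{t\le\tau\}\in\mathcal F_{t-1}$.

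**Lemma B.1.** *There is an event $\Omega$ of probability at least $1-1/T$ on which, for all $t\le\tau$ and $a\in\bar{\mathcal A}$,*
$$
\ell_{\lambda_t}(X_t,a)\le\ell_{\lambda_t}(X_t,A_t)+W_t .
$$

*Proof.* Fix a round $s$ and one of the $m+1$ coordinates of the outcome. Condition on $(\mathcal F_{s-1},X_s,A_s)$, and suppose that $s$ is the first round assigned to some cell, of level $h$. The centered outcomes of the rounds assigned to this cell are at most $n_h$ martingale differences, each ranging in an interval of length one. By the Azuma–Hoeffding inequality, their sum exceeds $n_hr_h$ in absolute value with probability at most $2e^{-2n_hr_h^2}\le2e^{-2L}$.

Let $\Omega$ be the event that this happens for no round and no coordinate. Then $\mathbb P(\Omega^c)\le2(m+1)Te^{-2L}\le1/T$.

On $\Omega$, at a pair of level $h\ge1$, each coordinate of $(\hat f_t,\hat c_t)$ has error at most $r_{h-1}+2r_{h-1}=6r_h$. The same bound is trivial for $h=0$. Therefore $\hat f_t-\langle\lambda_t,\hat c_t\rangle$ is within $6\kappa r_h=w_t/2$ of $f-\langle\lambda_t,c\rangle$. It is exact at $\perp$. The claim follows because $A_t$ maximizes the index. $\square$

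### B.1. Proof of Lemma 4.5

We treat both cases together by setting

- in case (1): $\ell_t^\circ=\max_a\ell_{\lambda_t}(X_t,a)$ and $J_t=1$;
- in case (2): $\ell_t^\circ=\ell_{\lambda_t}(X_t,a^*(X_t))$ and $J_t=\mathbf 1\{A_t\ne a^*(X_t)\}$.

In both cases,
$$
\mathbb E[\ell^\circ_t\mid\mathcal F_{t-1}]\ge V,\qquad\text{and on }\Omega,\quad \ell_t^\circ\le\ell_{\lambda_t}(X_t,A_t)+J_tW_t. \tag{B.1}
$$
The second statement follows from Lemma B.1. In case (1), the first is $D(\lambda_t)\ge V$. In case (2), uniqueness of the maximizer and dominated convergence show that $D$ is differentiable at $\lambda^*$, with tangent $\lambda\mapsto\mathbb E\,\ell_\lambda(X,a^*(X))$. Since $\lambda^*$ minimizes $D$ on the orthant, this tangent is at least $V$ on the orthant.

**One inequality for all prices.** Define $S=\sum_{t\le\tau}J_tW_t$ and
$$
\begin{aligned}
M_1&=\sum_{t\le\tau}\big(\ell_t^\circ-\mathbb E[\ell_t^\circ\mid\mathcal F_{t-1}]\big),\\
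M_2&=\sum_{t\le\tau}\big(Y_t-\langle\lambda_t,Z_t-b\mathbf 1\rangle-\ell_{\lambda_t}(X_t,A_t)\big),\\
\Gamma&=\tfrac23\Theta+|M_1|+|M_2|+2\kappa T\,\mathbf 1_{\Omega^c}.
\end{aligned}
$$
The martingale increments have conditional variance at most $\kappa^2$, so $\mathbb E\,\Gamma\le5\Theta$. Summing (B.1) and applying (A.1) gives, simultaneously for all $\mu\in\Lambda$,
$$
\tau V\le\sum_{t\le\tau}\big(Y_t-\langle\mu,Z_t-b\mathbf 1\rangle\big)+S+\Gamma. \tag{B.2}
$$
On $\Omega^c$ this holds because of the last term of $\Gamma$. We now use (B.2) twice.

**The widths control the regret.** If $\tau=T$, take $\mu=0$. Otherwise some resource $j$ satisfies $\sum_{t\le\tau}Z_{t,j}>B-1$, and we take $\mu=e_j/b$. Then
$$
\sum_{t\le\tau}\langle\mu,Z_t-b\mathbf 1\rangle\ge T-\tau-1/b .
$$
Since $V\le1$, in both situations
$$
\widehat R\le TV-\sum_tY_t\le S+\Gamma+1/b. \tag{B.3}
$$
We have $\mathbb E(\Gamma+1/b)\le6\Theta$. In case (1), Markov's inequality shows that $\xi=S+60\Theta$ is valid, and taking expectations gives $R_T\le\mathbb E\,\xi$.

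**The widths control the gaps.** Take $\mu=\lambda$, with $\lambda=\lambda^*$ in case (2), and write $\Delta_t=\Delta_\lambda(X_t,A_t)$. The sum in (B.2) has expectation $D(\lambda)\,\mathbb E\tau-\mathbb E\sum_{t\le\tau}\Delta_t$. Hence
$$
\mathbb E\sum_{t\le\tau}\Delta_t\le T\big(D(\lambda)-V\big)+\mathbb ES+5\Theta. \tag{B.4}
$$

**Absorption.** In every round,
$$
J_tW_t\le\tfrac12\Delta_t+J_tW_t\mathbf 1\{\Delta_t\le2W_t\}.
$$
Sum over $t\le\tau$, insert (B.4), and move $\frac12\mathbb ES$ to the left. This yields
$$
\mathbb ES\le T\big(D(\lambda)-V\big)+2\,\mathbb E\sum_{t\le\tau}J_tW_t\mathbf 1\{\Delta_t\le2W_t\}+5\Theta .
$$
The definition of $\xi$ now gives (1), and (B.3) gives (2). $\square$

### B.2. Proof of Theorem 4.1

We bound the sum in Lemma 4.5(1). Null rounds contribute nothing. Rounds of level $h$ with $r_h\le\varepsilon$ contribute at most $12\kappa\varepsilon T$ in total.

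Now fix $r=r_h>\varepsilon$. A contributing round of level $h$ is assigned to a cell that meets $\{\Delta_\lambda\le24\kappa r\}$. Since $\Delta_\lambda$ is $2\kappa$-Lipschitz, the center of this cell lies in $\{\Delta_\lambda\le26\kappa r\}$. So there are at most $\mathcal N(\{\Delta_\lambda\le26\kappa r\},r)$ such cells. Each receives at most $n_h\le2L/r^2$ rounds of width $12\kappa r$, and so contributes at most $24\kappa L/r$. Summing over the levels proves the theorem. $\square$

### B.3. Proof of Theorem 4.2

Since $H$ is non-increasing, restricting the infimum in $\Psi_T$ to $\varepsilon\ge T^{-1/2}$ increases it by at most $\sqrt T$. Fix such an $\varepsilon$, and apply Theorem 4.1 with the price $\bar\lambda$ of Lemma 2.2. Then $D(\bar\lambda)-V\le\varepsilon$.

Let $2^k$ be the smallest power of two that is at least $27(m+1)\kappa$. If $r>\varepsilon$ and $\Delta_{\bar\lambda}(a)\le26\kappa r$, then
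$$
g_\varepsilon(a)\le(m+1)\big(\Delta_{\bar\lambda}(a)+\varepsilon\big)\le2^kr=:r'.
$$

Suppose that $r'\le\frac18$. The set $\{g_\varepsilon\le r'\}$ is covered by $N_\varepsilon(r')\le r'H(\varepsilon)$ balls of radius $8r'$. By the doubling property, each ball contains at most $C$ points at pairwise distances greater than $r$. The term of scale $r$ is thus at most $CH(\varepsilon)$.

If $r'>\frac18$, then $r>2^{-k-3}$ and the term is at most $C$.

There are at most $1+\log_2T$ scales, so
$$
\mathbb E\,\xi\le C\big(\varepsilon T+(1+H(\varepsilon))\log^2T+\sqrt T\big).
$$
We conclude by taking the infimum over $\varepsilon$ and using $\log^2T\le C\sqrt T$. $\square$

### B.4. Proofs of Theorem 4.3 and Corollary 4.4

The margin condition gives $\delta(X)>0$ almost surely, so Lemma 4.5(2) applies. A contributing round of level $h$ has $X_t\in E(24\kappa r_h)$ almost surely. Fix $\varepsilon\in(0,1]$.

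The rounds with $r_h\le\varepsilon$ contribute, in expectation, at most
$$
12\kappa\varepsilon T\,P\big(E(24\kappa\varepsilon)\big)\le CT\varepsilon^{1+\alpha}.
$$

For $r=r_h>\varepsilon$, the set $E(24\kappa r)$ is covered by at most $Cr^{-z}$ balls of radius $24\kappa r$. Since $\mathcal X$ is doubling and $K$ is fixed, at most $Cr^{-z}$ cells of level $h$ meet $E(24\kappa r)\times\mathcal A$. Each contributes at most $24\kappa L/r$. Therefore
$$
R_T\le C\big(T\varepsilon^{1+\alpha}+L\varepsilon^{-z-1}+\sqrt T\big),
$$
and $\varepsilon=T^{-1/(z+\alpha+2)}$ proves the theorem.

For the corollary, take points of $E(u)$ at pairwise distances greater than $u$. The balls of radius $u/2$ around them are disjoint, and each has mass at least $\mu_0(u/2)^{d/\gamma}$. Since $\delta$ is $2\kappa$-Lipschitz, their intersections with $\operatorname{supp}P$ lie in $E((1+\kappa)u)$. Hence $\mathcal N(E(u),u)\le Cu^{\alpha-d/\gamma}$, and the theorem applies with $z=d/\gamma-\alpha$. $\square$

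## Appendix C. Proof of the lower bounds

### C.1. Proof of Theorem 3.1

Put $G=1+32000(m+1)$, $\Psi=\Psi_T(I)$ and $\varepsilon=\Psi/(GT)$. Since $H(1)=0$, we have $\Psi\le T$ and so $\varepsilon\le1$. Choose $C_0$ so that the hypothesis reads $\Psi\ge100G\Theta$. Then
$$
\Theta\le\varepsilon T/100,\qquad \varepsilon^2T\ge1,\qquad H(\varepsilon)\ge\Psi-\varepsilon T=(G-1)\varepsilon T .
$$

**The hypotheses.** Let $r$ attain the maximum in $H(\varepsilon)$, and put $N=N_\varepsilon(r)$. Then $r\ge\varepsilon$ and $N\ge(G-1)\varepsilon Tr$. Take arms $a_1,\dots,a_N$ with $g_\varepsilon(a_j)\le r$, at pairwise distances greater than $8r$. The open balls $B_j$ of radius $2r$ around them are disjoint.

Call $j$ *good* if $g_\varepsilon>r/2$ throughout $B_j$. From each of the other balls, pick a point with $g_\varepsilon\le r/2$. These points are at pairwise distances greater than $4r$. By the choice of $r$, their number is at most
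$$
N_\varepsilon(r/2)\le\tfrac r2H(\varepsilon)=N/2 .
$$
Hence at least $N/2$ indices are good.

Let $I_j\in\mathcal B(I)$ be the instance with the bump of height $r$ at $a_j$. This bump vanishes outside $B_j$. Let $T_j$ be the number of plays in $B_j$.

**Regret under each hypothesis.** Under $I$, apply Lemma A.1 with the price $\bar\lambda$. The function $V+\varepsilon-\ell_{\bar\lambda}$ is non-negative on $\bar{\mathcal A}$, and it is at least $r/(2(m+1))$ on good balls. Therefore
$$
\widehat R\ge\frac r{2(m+1)}\sum_{j\text{ good}}T_j-\varepsilon T-\Theta-\Xi\qquad\text{under }I. \tag{C.1}
$$

The value of $I_j$ is at least $V+\varepsilon$, by Lemma 2.2(3). At an optimal price of $I$, the penalized reward of $I_j$ is at most $V+r\mathbf 1_{B_j}$. Lemma A.1 applied to $I_j$ thus gives
$$
\widehat R\ge\varepsilon T-rT_j-\Theta-\Xi\qquad\text{under }I_j. \tag{C.2}
$$
Under each instance, Markov's inequality gives $\mathbb P(\Xi>\varepsilon T/5)\le1/20$.

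**A bump that is not tested.** Let $\xi$ be valid on $\mathcal B(I)$. We claim that
$$
\mathbb P_I(\xi>\varepsilon T/2)\ge1/10. \tag{C.3}
$$
Suppose not. Then the event
$$
\Omega_0=\{\widehat R\le\xi\le\varepsilon T/2,\ \Xi\le\varepsilon T/5\}
$$
has $\mathbb P_I$-probability at least $3/4$. On this event, (C.1) gives $\sum_{j\text{ good}}T_j\le4(m+1)\varepsilon T/r$. Put
$$
n=\frac{160(m+1)\varepsilon T}{rN}\le\frac1{200r^2}.
$$
Some good index $j$ satisfies $\mathbb E_I[T_j\mathbf 1_{\Omega_0}]\le n/20$. By Markov's inequality, the event
$$
F=\{\xi\le\varepsilon T/2,\ T_j\le n\}
$$
has $\mathbb P_I(F)\ge3/4-1/20=7/10$.

**Change of measure.** Interrupt the strategy when it is about to make its $(\lfloor n\rfloor+1)$-th play in $B_j$. The event $F$ is determined by the interrupted history, which includes the internal randomization.

The instances $I$ and $I_j$ differ only in the rewards on $B_j$, whose means lie in $[\frac14,\frac78]$. Each play there contributes at most $10r^2$ to the divergence. The total is at most $10r^2n\le1/20$. Pinsker's inequality then gives $\mathbb P_{I_j}(F)\ge1/2$.

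Moreover, $rn\le1/(200\varepsilon)\le\varepsilon T/200$. By (C.2), with $\mathbb P_{I_j}$-probability at least $1/2-1/20$,
$$
\widehat R\ge\varepsilon T\Big(1-\frac1{200}-\frac1{100}-\frac15\Big)>\frac{\varepsilon T}2\ge\xi .
$$
This contradicts validity at $I_j$ and proves (C.3). In particular $\mathbb E_I\xi\ge\varepsilon T/20$, which is claim (1).

**Regret without a certificate.** Let $\bar R=\sup_{I'\in\mathcal B(I)}R_T(I')$. For each $I'$, Lemma A.1 at an optimal price of $I'$ gives $\widehat R\ge-\Theta-\Xi$. Hence $\mathbb E_{I'}(\widehat R)_+\le\bar R+2\Theta$.

By Markov's inequality, the constant $10(\bar R+2\Theta)$ is a valid certificate on $\mathcal B(I)$. By (C.3) it exceeds $\varepsilon T/2$, so $\bar R\ge3\varepsilon T/100$. Both claims hold with $c_0=3/(100G)$. $\square$

### C.2. Theorem 3.3, Part I: $\sqrt T$

**The hypotheses.** Let $T\ge576$, $p=2/\sqrt T$ and $\zeta=2^{-15}$. Consider the five contexts $x_i=((i-1)/4,0,\dots,0)$, with the following values and masses.

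| | $x_1$ | $x_2$ | $x_3$ | $x_4$ | $x_5$ |
|---|---|---|---|---|---|
| $v_i$ | $\frac34$ | $\frac34-\zeta$ | $\frac12$ | $\frac14+\zeta$ | $\frac14$ |
| $P_0$ | $\frac12$ | $p$ | $p$ | $p$ | $\frac12-3p$ |
| $P_1$ | $\frac12-3p$ | $p$ | $p$ | $p$ | $\frac12$ |

Arm 1 has the deterministic reward $v(x)$, which interpolates the $v_i$ linearly in the first coordinate. The other arms have reward zero. Every non-null arm consumes exactly $2b$ of each resource, so at most $k=\lfloor T/2\rfloor$ non-null plays are possible. Assumption 1.1 holds.

With $\theta=2b\|\lambda\|_1$, the dual function is
$$
D=\theta/2+\mathbb E\big(v(X)-\theta\big)_+ .
$$
It is minimized at $\theta_0=\frac34-\zeta/2$ under $P_0$, and at $\theta_1=\frac14+\zeta/2$ under $P_1$. At these prices $\delta\ge\zeta/2$ on the support. Both instances therefore belong to $\mathcal P(\alpha,z)$ once $C_1\ge5(2/\zeta)^\alpha$. Denote their values by $V_0$ and $V_1$.

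**The cost of learning.** At $x_3$, playing arm 1 has gap at least $1/8$ under $P_0$. Any other action has gap at least $1/8$ under $P_1$. Also,
$$
\mathrm{KL}(P_0,P_1)=-3p\log(1-6p)\le36p^2 .
$$
For $t-1\le T/288$, the two laws of the history before round $t$ are thus within $1/2$ in total variation. In each such round, the probabilities of the two mistakes sum to at least $p/2$. By Proposition 1.2,
$$
\max_{i\in\{0,1\}}\Big(TV_i-\mathbb E_i\sum_tY_t\Big)\ge\frac12\cdot\frac18\cdot\frac p2\cdot\frac T{288}=\frac{\sqrt T}{4608}. \tag{C.4}
$$

**The cost of the relaxation.** If $N$ is binomial with parameters $(T,\frac12-p)$, Hoeffding's inequality gives
$$
\mathbb E(N-T/2)_+\le\int_0^\infty e^{-2(pT+u)^2/T}\,du\le\frac{e^{-2p^2T}}{4p}=\frac{e^{-8}}8\sqrt T=:\beta .
$$

Under $P_0$ we have $V_0=v_1/2$. Play arm 1 on $x_1$ and $x_2$ until $k$ plays have been made. The number of other contexts is binomial with parameters $(T,\frac12-p)$. The expected reward is therefore at least $TV_0-\zeta pT-\beta-1$.

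Under $P_1$ we have
$$
V_1=v_5/2+\sum_{i\le3}P_1(x_i)(v_i-v_5)+\zeta p .
$$
While plays remain, play arm 1 on $x_1,x_2,x_3$, and also whenever the number of remaining rounds equals the number of remaining plays. This makes exactly $k$ plays. It misses $(N-k)_+$ of the $N$ occurrences of $x_1,x_2,x_3$, where $N$ is binomial with parameters $(T,\frac12-p)$. The expected reward is at least $TV_1-\zeta pT-\beta-1$.

In both cases, $TV_i-\mathrm{OPT}\le(2\zeta+e^{-8}/8)\sqrt T+1$. Subtracting this from (C.4) leaves a regret of at least $10^{-4}\sqrt T-1$. $\square$

### C.3. Theorem 3.3, Part II: $T^{(z+1)/(z+\alpha+2)}$

This part is a standard Assouad construction. No arm consumes anything, so $\lambda^*=0$ and $\mathrm{OPT}=TV$.

**The hypotheses.** Put
$$
r=T^{-1/(z+\alpha+2)},\qquad q=\lfloor r^{-z/d}\rfloor,\qquad M=q^d\ge2^{-d}r^{-z}.
$$
Let $x_1,\dots,x_M$ be the grid with $q$ points per axis and spacing $r^{1/\gamma}/2$, starting at the origin. It lies in a cube of side $r^{1/\gamma-z/d}/2\le1/2$, and its points are at distance at least $r/2$ in the metric of $\mathcal X$. Give each of them mass $r^\alpha/M$, and put the remaining mass at $x_0=(1,\dots,1)$.

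Rewards are Bernoulli. For $\omega\in\{-1,1\}^M$, set
$$
f(x_j,1)=\tfrac12+\omega_jr/8,\qquad f(x_0,1)=\tfrac34,\qquad f(\cdot,2)=\tfrac12 .
$$
The other arms have reward zero. The function $f(\cdot,1)$ is $1$-Lipschitz on these points, so it has a $1$-Lipschitz extension with values in $[0,1]$.

**The margin assumption.** We have $\delta(x_j)=r/8$ and $\delta(x_0)=1/4$. Thus $E(u)$ is empty for $u<r/8$, and $P(E(u))\le(8u)^\alpha$ for all $u$. For $r/8\le u\le1$,
$$
\mathcal N(E(u),u)\le1+\big(1+r^{1/\gamma-z/d}u^{-1/\gamma}\big)^d\le1+(1+8^{1/\gamma})^du^{-z}.
$$
All these instances belong to $\mathcal P(\alpha,z)$ when $C_1$ is large enough.

**Lower bound on the regret.** Flipping $\omega_j$ changes the law of the history by a divergence of at most $T(r^\alpha/M)r^2\le2^d$. The context $X_t$ is independent of the past. Given $X_t=x_j$, the probabilities of missing the best arm under the two signs therefore sum to at least $\frac12e^{-2^d}$. Each miss costs at least $r/8$. Averaging over $\omega$ gives a regret of at least
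$$
\frac{e^{-2^d}}{32}\,Tr^{1+\alpha}=\frac{e^{-2^d}}{32}\,T^{\frac{z+1}{z+\alpha+2}}.\qquad\square
$$

## Appendix D. Insufficiency of the optimal price

We prove Proposition 3.2. Equip $[0,1]^d$ with the supremum distance. Write $s=a_1-\frac12$ and $s_-=\max(-s,0)$, and set
$$
f(a)=\frac12+\frac s4-\frac{s_-^2}4,\qquad c(a)=\frac12+\frac s2 .
$$
With Bernoulli rewards and deterministic consumption, this instance is regular.

For $\lambda=\frac12+u$ with $|u|\le\frac12$, we have
$$
\ell_\lambda(a)=\frac12-\frac{s_-^2}4-\frac{us}2,\qquad \ell_\lambda(\perp)\le\frac12 .
$$
Hence $D(\lambda)=\frac12+u^2/4$ for $u\ge0$, and $D(\lambda)=\frac12+|u|/4$ for $u\le0$. By convexity, $\lambda^*=\frac12$ is the only optimal price. Its gap vanishes on $\{s\ge0\}$.

For $\varepsilon\le1/32$, the set $\Lambda_\varepsilon$ corresponds to $u\in[-4\varepsilon,2\sqrt\varepsilon]$. Therefore
$$
g_\varepsilon(a)=
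\begin{cases}
\varepsilon+\sqrt\varepsilon\,s,& s\ge0,\\
\varepsilon+s^2/4+2\varepsilon|s|,& s\le0.
\end{cases}
$$

For $\varepsilon\le r\le\frac18$, the set $\{g_\varepsilon\le r\}$ lies in the slab $\{|s|\le2r/\sqrt\varepsilon\}$. It follows that
$$
N_\varepsilon(r)/r\le C\varepsilon^{-1/2}r^{-d}\le C\varepsilon^{-d-1/2}.
$$
For the dyadic $r\in[2\varepsilon,4\varepsilon)$, the same set contains $\{0\le s\le\sqrt\varepsilon\}$. Comparing volumes gives $N_\varepsilon(r)\ge\sqrt\varepsilon/(16r)^d$.

Thus $H(\varepsilon)\asymp\varepsilon^{-d-1/2}$. Minimizing $\varepsilon T+H(\varepsilon)$ gives $\Psi_T\asymp T^{(2d+1)/(2d+3)}$. $\square$
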